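\documentclass[twocolumn,showpacs]{revtex4}
\usepackage{bm,amsmath,amssymb}

\newcommand{\ds}{\Delta S}
\newcommand{\dn}{\Delta N}
\DeclareMathOperator{\rank}{rank}
\begin{document}
\title{Fluctuation theorem for black-body radiation without time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all passive linear apertures for which the radiation exchanged between cavities with generic spectra obeys the fluctuation theorem at a given finite time. Time-reversal symmetry is not required. Up to phases, the admissible propagators are exactly those built from symmetric, antisymmetric and Hermitian blocks by direct sums and a mirror construction.
\end{abstract}
\pacs{05.40.-a,05.70.Ln,42.50.Ar,44.40.+a}\maketitle

\section{Introduction}
Black-body radiation is one of the simplest systems in which quantum statistics affects transport. Its photons are bunched \cite{HBT}, so that the number escaping through a small opening has a negative binomial distribution \cite{beenakker}. Cleuren and Van den Broeck \cite{CVdB} noticed that this is just what is needed for the entropy production $\ds$ to obey the fluctuation theorem
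\begin{equation}\label{eq:ft}
P(\ds)=e^{\ds/k}\,P(-\ds).
\end{equation}
They treated two bodies, an ideal monochromatic aperture and long times, and left the transient photon count open.

Much more is now known. Equation~(\ref{eq:ft}) holds at all times when the Hamiltonian and the driving protocol are invariant under time reversal \cite{JW,AGMT,EHM}. Long-time generating functions are available for arbitrary transmission spectra \cite{SD,GP,TW}. When time reversal is broken by a magnetic field or a modulation, the general theorem compares the experiment with a second one, in which field and protocol are reversed \cite{AGMT,SU,WF}. Within a single experiment one retains the integral relation $\langle e^{-\ds/k}\rangle=1$ \cite{FB}. Equation~(\ref{eq:ft}) itself can be rescued by a substitute symmetry, such as parity or a generalized time reversal \cite{BD,BCR,CJPS}. All of these conditions are sufficient ones. To our knowledge, the couplings for which radiation obeys eq.~(\ref{eq:ft}) have not been determined.

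Here we solve this problem for passive linear optics, at any time and for any number of cavities with generic spectra. The necessary and sufficient condition is strictly weaker than time-reversal invariance, and it admits devices with no global reversal symmetry, antiunitary or unitary. For static couplings we also obtain a converse of the theorem of ref.~\cite{JW}. Bunching is essential for these conclusions. To isolate its role, we first consider particles that cross the aperture independently.

\section{Effusion of independent particles}
Take reservoirs $A,B,\dots$ in equilibrium at temperatures $T_A,T_B,\dots$. During a time $t$, an aperture couples $M$ of their modes. Mode $i$ has frequency $\omega_i$ and belongs to reservoir $\alpha(i)$, and we set $\kappa_i=\hbar\omega_i/kT_{\alpha(i)}>0$. The amplitude for a particle to go from mode $j$ to mode $i$ is $U_{ij}$, where $U$ is an arbitrary unitary matrix. The aperture may thus contain filters, magneto-optical elements and time-dependent modulators that convert frequencies.

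The occupation numbers are measured before and after, with results $n=(n_i)$ and $m=(m_i)$. Dividing the energy gained by each reservoir by its temperature gives
\begin{equation}
\ds=k\sum_i\kappa_i(m_i-n_i).
\end{equation}
By uniqueness of the Laplace transform, eq.~(\ref{eq:ft}) is equivalent to
\begin{equation}\label{eq:sym}
G(s)=G(1-s),\qquad G(s)=\langle e^{-s\ds/k}\rangle,
\end{equation}
for $0<s<1$.

We call the spectrum \emph{nonresonant} if, within each reservoir, different sets of modes have different total frequencies. This excludes only finitely many hyperplanes in the space of frequencies. It will be used through the following observation. For a set $J$ of modes put $\kappa(J)=\sum_{i\in J}\kappa_i$, and consider
\begin{equation}\label{eq:f}
f(s)=\sum_{J,K}a_{JK}\,e^{-(1-s)\kappa(K)-s\kappa(J)},
\end{equation}
with coefficients that do not depend on the temperatures. If $a_{JK}=a_{KJ}$ for all $J,K$, then $f(s)=f(1-s)$. Otherwise, for a nonresonant spectrum, this symmetry fails at almost all temperatures.

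Indeed, $f(s)-f(1-s)$ has the form (\ref{eq:f}) with coefficients $a_{JK}-a_{KJ}$. The exponents are pairwise different polynomials in $s$ and the inverse temperatures. Choose a point with $0<s<1$ where their values differ, and multiply all inverse temperatures by a common factor $u$. The exponentials are linearly independent functions of $u$. At this $s$, the difference is therefore a nonzero analytic function of the temperatures, and its zeros have measure zero.

For classical particles, $n_j$ is Poissonian with mean $e^{-\kappa_j}$, and each particle moves to mode $i$ with probability $|U_{ij}|^2$. The numbers making the various transitions are independent Poisson variables, so
\begin{equation}
\ln G(s)=\sum_{i,j}|U_{ij}|^2\left(e^{-(1-s)\kappa_j-s\kappa_i}-e^{-\kappa_j}\right).
\end{equation}
For a nonresonant spectrum, the fluctuation theorem thus holds at all temperatures if and only if
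\begin{equation}\label{eq:classical}
|U_{ij}|=|U_{ji}|\quad\text{for all }i,j.
\end{equation}

\section{Black-body radiation}
Now let the reservoirs be cavities filled with thermal photons, and let $p_U(m|n)$ be the transition probability between Fock states. It conserves the total number $|n|=\sum_in_i$ and is doubly stochastic. With $X=\mathrm{diag}(x_i)$ and $Y=\mathrm{diag}(y_i)$, the trace formula for free bosons \cite{klich} reads
\begin{equation}\label{eq:gen}
\sum_{n,m}p_U(m|n)\,x^ny^m=\frac{1}{\Pi_U(x,y)},
\end{equation}
where $\Pi_U=\det(1-XU^\dagger YU)$ and $x^n=\prod_ix_i^{n_i}$. Write $U[J,K]$ for the submatrix with rows (outputs) $J$ and columns (inputs) $K$. Expanding in minors, as is done for electrons in ref.~\cite{FB}, gives
\begin{equation}\label{eq:minors}
\Pi_U=\sum_{|J|=|K|}(-1)^{|K|}\,\bigl|\det U[J,K]\bigr|^2\prod_{j\in K}x_j\prod_{i\in J}y_i .
\end{equation}
The thermal weight of $n$ is proportional to $\prod_ie^{-\kappa_in_i}$, whence
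\begin{equation}\label{eq:G}
G(s)=\frac{\prod_i(1-e^{-\kappa_i})}{\Pi_U(e^{-(1-s)\kappa},e^{-s\kappa})}.
\end{equation}

We begin with the situation of ref.~\cite{CVdB}: two cavities, all coupled modes having the frequency $\omega_0$. Then $X$ and $Y$ are constant in each cavity, and $\Pi_U$ is unaffected by mixing the modes of one cavity before or after the aperture. By the cosine-sine decomposition \cite{PW}, such mixing reduces any $U$ to uncoupled modes and independent beam splitters. Their transmissions $\tau_j(t)$ are eigenvalues of $U[B,A]^\dagger U[B,A]$. Each beam splitter contributes to $\Pi_U$ a factor
\begin{equation}
(1-x_Ay_A)(1-x_By_B)+\tau_j(x_A-x_B)(y_A-y_B),
\end{equation}
which is symmetric in $x$ and $y$. Equation~(\ref{eq:ft}) therefore holds at all times and for every aperture, reciprocal or not. The net number $\dn$ of photons transferred from $A$ to $B$ has the generating function
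\begin{multline}\label{eq:count}
\langle z^{\dn}\rangle=\prod_j\Bigl\{1+\tau_j(t)\bigl[\bar n_A(1+\bar n_B)(1-z)\\
+\bar n_B(1+\bar n_A)(1-1/z)\bigr]\Bigr\}^{-1},
\end{multline}
where $\bar n_A,\bar n_B$ are the Planck occupations. This transient count has the same form as the known stationary one \cite{SD,GP}. For $\tau_j=1$ the expression in braces is $[1+\bar n_A(1-z)][1+\bar n_B(1-1/z)]$, and we recover the two negative binomial laws of ref.~\cite{CVdB}.

For polychromatic radiation the aperture does matter. The denominator in eq.~(\ref{eq:G}) has the form (\ref{eq:f}). We call $U$ \emph{reversible} if
\begin{equation}\label{eq:rev}
\bigl|\det U[J,K]\bigr|=\bigl|\det U[K,J]\bigr|\quad\text{whenever }|J|=|K|.
\end{equation}
By eqs.~(\ref{eq:gen}) and (\ref{eq:minors}), this is equivalent to the detailed relation $p_U(m|n)=p_U(n|m)$. A reversible $U$ obeys the fluctuation theorem for all spectra and temperatures. If the spectrum is nonresonant, any other $U$ violates it at almost all temperatures.

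Condition (\ref{eq:rev}) is stronger than (\ref{eq:classical}). For example,
\begin{equation}
U=\frac12\begin{pmatrix}1&1&1&1\\1&-1&1&-1\\1&-1&-1&1\\1&1&-1&-1\end{pmatrix}
\end{equation}
passes the classical test. Yet two photons go from modes $\{1,3\}$ to modes $\{1,2\}$ with probability $1/4$, while the opposite transition is cancelled by two-photon interference.

\section{Reversible apertures}
It remains to solve eq.~(\ref{eq:rev}). We write $U\simeq V$ if $V=D_1UD_2$ with diagonal unitary matrices $D_1,D_2$. We write $U\sim V$ if the transition probabilities agree or, equivalently, if corresponding minors have equal moduli. Note that $U\sim\bar U$ and $p_{U^T}(m|n)=p_U(n|m)$. Thus $U$ is reversible precisely when $U^T\sim U$. In particular, symmetric, antisymmetric and Hermitian unitary matrices are reversible.

Further solutions come from a cascade. Split the modes into sets $I,R,O$ with $|I|=|R|+1\ge2$, where $O$ may be empty. A unitary device $W$ sends the inputs $I$ to the outputs $R$ and to one internal line $*$. This line and the modes $O$ pass through a unitary core $C$. Finally, a unitary device $W'$ sends the outgoing line and the inputs $R$ to the outputs $I$. With rows and columns in the order $I,R,O$,
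\begin{equation}\label{eq:cascade}
U=\begin{pmatrix}w'C_{**}w&W'_R&w'C_{*O}\\ W_R&0&0\\ C_{O*}w&0&C_{OO}\end{pmatrix}.
\end{equation}
Here $W_R$ and $w$ are the rows of $W$ labelled by $R$ and $*$, and $W'_R$ and $w'$ are the corresponding columns of $W'$. If $W'=W^T$ or $W'=W^\dagger$, we call $U$ a \emph{mirror extension} of $C$. Our main result is the following.

\medskip
\emph{For a nonresonant spectrum, black-body radiation obeys eq.~(\ref{eq:ft}) at all temperatures if and only if $U$ is obtained from symmetric, antisymmetric and Hermitian unitary matrices by finitely many direct sums, mirror extensions and changes of input and output phases. For every other $U$, eq.~(\ref{eq:ft}) fails at almost all temperatures.}
\medskip

We must show that these are exactly the reversible matrices. In the cascade (\ref{eq:cascade}), number conservation fixes the occupation of the internal line. It is $\ell=|n_I|-|m_R|$ before the core and $\ell'=|m_I|-|n_R|$ after it. Only one sequence of intermediate states contributes, so
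\begin{align}
p_U(m|n)={}&p_W(m_R,\ell|n_I)\,p_C(m_O,\ell'|n_O,\ell)\nonumber\\
&\times p_{W'}(m_I|n_R,\ell'),\label{eq:fwd}\\
p_U(n|m)={}&p_{W'}(n_I|m_R,\ell)\,p_C(n_O,\ell|m_O,\ell')\nonumber\\
&\times p_W(n_R,\ell'|m_I).\label{eq:bwd}
\end{align}
If $W'\sim W^T$ and $C$ is reversible, the two products agree. Phases and direct sums clearly preserve reversibility as well. This proves sufficiency.

The statement about cascades has a converse. Let a matrix of the form (\ref{eq:cascade}) be reversible. Set $n_R=n_O=0$ and sum eqs.~(\ref{eq:fwd}) and (\ref{eq:bwd}) over $m_I$ and $m_O$. Double stochasticity leaves $p_W(m_R,\ell|n_I)=p_{W'}(n_I|m_R,\ell)$, that is, $W'\sim W^T$. The outer factors in the two products then coincide. For any $\ell,\ell'$ they can be made nonzero, since $\sum_{n_I}p_W(0,\ell|n_I)=1$. Hence $C$ is reversible.

For necessity we need one more notion. A \emph{cut} of an $r\times r$ unitary matrix $W$ is a pair $(R,K)$ of nonempty sets of rows and columns with
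\begin{equation}
W[R,K]=0,\qquad |R|+|K|=r-1.
\end{equation}
In the Appendix we deduce from a theorem of Loewy \cite{loewy} that, if $W$ has no cut,
\begin{equation}\label{eq:rigid}
V\sim W\quad\Longrightarrow\quad V\simeq W\ \text{ or }\ V\simeq\bar W .
\end{equation}
We also show there that for $r\ge3$ such a $W$ is \emph{connected}: the bipartite graph joining row $i$ to column $j$ whenever $W_{ij}\ne0$ is connected.

Let $U$ be reversible. We use induction on $M$. For $M\le2$, a change of phases makes $U$ real and symmetric. If $U$ is a direct sum over a partition of the modes, each summand is reversible and the induction hypothesis applies. So assume that $M\ge3$ and that $U$ is not a direct sum.

Suppose first that $U$ has no cut. Applying eq.~(\ref{eq:rigid}) to $V=U^T$ gives
\begin{equation}\label{eq:two}
U^T=D_1UD_2\quad\text{or}\quad U^\dagger=D_1UD_2 .
\end{equation}
Transposing the first relation yields $U=EUE$ with $E=D_1D_2$. Thus $E_{ii}=1/E_{jj}$ whenever $U_{ij}\neq0$, and connectedness forces $E=\pm1$. It follows that $(UD_2)^T=\pm UD_2$. The adjoint of the second relation yields $U=EU\bar E$ with $E=D_1\bar D_2$, so $E$ is a scalar $e^{2i\varphi}$. With $D=e^{i\varphi}D_2$ we get $U^\dagger=DUD$, and $UD$ is Hermitian. This settles the case without cuts.

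Suppose next that $U$ has a cut, and choose one, $(R,K)$, with $|R|$ minimal. Since $|U_{ij}|=|U_{ji}|$, interchanging the two sets of any cut gives another cut. We claim that $R\subseteq K$.

If $R$ and $K$ were disjoint, exactly one mode $v$ would lie outside their union. A column $i\in R$ and a column $j\in K$ would overlap only in row $v$, so orthogonality would give $\bar U_{vi}U_{vj}=0$. Then $U[v,R]=0$ or $U[v,K]=0$, and $U$ would be a direct sum with $R$ or $K$ as one part. Hence $R\cap K$ is nonempty. The pair $(R\cap K,R\cup K)$ is then a cut, and minimality proves the claim.

Let $I$ be the complement of $K$ and let $O=K\setminus R$. Then $|I|=|R|+1$, and $U$ has the zero blocks shown in eq.~(\ref{eq:cascade}). Complete the orthonormal rows $U[R,I]$ by a row $w$ to a unitary matrix $W$. Likewise, complete the columns $U[I,R]$ by a column $w'$ to a unitary matrix $W'$. By orthogonality, every row of $U$ outside $R$, restricted to $I$, is a multiple of $w$. Every column outside $R$, restricted to $I$, is a multiple of $w'$. Therefore $U$ has the form (\ref{eq:cascade}), and $C$ is unitary because $U$, $W$ and $W'$ are. As shown above, $C$ is reversible and $W'\sim W^T$.

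Moreover, $W$ has no cut. A cut $(R_1,K_1)$ of $W$ would satisfy $|R_1|+|K_1|=|R|$, so both of its sets would be smaller than $R$. If $*\notin R_1$, then $(R_1,K_1\cup K)$ would be a cut of $U$. If $*\in R_1$, the columns $K_1$ of $U$ would vanish on the rows $(R_1\setminus\{*\})\cup I\cup O$. These rows and columns would form a cut of $U$, and interchanging them would give a cut with row set $K_1$. Both cases contradict the minimality of $|R|$.

Equation~(\ref{eq:rigid}) now gives $W'\simeq W^T$ or $W'\simeq W^\dagger$. The phases attached to $I$ and $R$ are output and input phases of $U$. The phase attached to the internal line can be absorbed in $C$, which stays reversible. Up to phases, $U$ is thus a mirror extension of a reversible matrix of size $M-2|R|<M$. This completes the induction.

\section{Discussion}
The symmetric and antisymmetric blocks express time-reversal invariance, with a reversal operator of square $+1$ or $-1$. The Hermitian blocks do not. They arise, for instance, when each pair of modes $i\in A$, $j\in B$ is coupled by a resonant modulation
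\begin{equation}
\hbar g_{ij}\,e^{-i(\omega_i-\omega_j)t}a_i^\dagger a_j+\mathrm{h.c.}
\end{equation}
with arbitrary complex $g_{ij}$. Up to output phases, $U=e^{-igt}$, where the Hermitian matrix $g$ only links $A$ with $B$. Let $\Gamma$ equal $+1$ on $A$ and $-1$ on $B$. Then $\Gamma g\Gamma=-g$, so $\Gamma U$ is Hermitian and eq.~(\ref{eq:ft}) holds at all times. Yet if some ratio $g_{ij}g_{i'j'}/g_{ij'}g_{i'j}$ is not real, then $U^T\not\simeq U$ for small $t>0$. The same mechanism is known for one-particle walks on bipartite graphs \cite{zimboras,TB}. If no entry of $U$ vanishes there are no cuts, and our result leaves only the symmetric and Hermitian possibilities.

Mirror extensions give solutions for which both relations (\ref{eq:two}) fail. Let $F_{ab}=\zeta^{ab}/\sqrt3$, with $\zeta=e^{2\pi i/3}$ and $a,b\in\{0,1,2\}$. Take $W=C=F$ and $W'=F^\dagger$, with the index $0$ as the internal line. This is a reversible device on seven modes. The cross ratio $b_{11}b_{22}/b_{12}b_{21}$ of a $2\times2$ block $b$ is unaffected by phases. On the block $[O,O]$ it equals $\zeta$ for $U$ and $\bar\zeta$ for $U^\dagger$. On the block formed by the rows $R$ and the columns $1,2$ of $I$, it equals $\zeta$ for $U$ and $\bar\zeta$ for $U^T$. Hence $U$ is equivalent neither to $U^\dagger$ nor to $U^T$.

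For static couplings, time reversal is usually unavoidable. Let $U_t=e^{-iht}$, and link two different modes when $h_{ij}\ne0$. Assume that the spectrum is nonresonant, and that this graph is connected and contains a loop of odd length, such as three mutually coupled modes. \emph{Then eq.~(\ref{eq:ft}) holds at all times and temperatures if and only if $h$ can be made real by rephasing the modes.}

Sufficiency is the theorem of ref.~\cite{JW}. For necessity, suppose that some pair $(R,K)$ is a cut of $U_t$ for all $t$. The orders $t^0$, $t^1$ and $t^2$ give $R\cap K=\emptyset$, $h[R,K]=0$ and $h[R,v]\,h[v,K]=0$, where $v$ is the remaining mode. This would disconnect the graph. By analyticity, $U_t$ therefore has no cut for small $t>0$, and eq.~(\ref{eq:two}) applies. Choose a sequence $t\to0$ along which the same alternative holds and $D_1,D_2$ converge. Since $U_t\to1$, their limits are $\mathrm{diag}(d_i)$ and $\mathrm{diag}(\bar d_i)$. Dividing the off-diagonal entries by $t$, we obtain
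\begin{equation}
\bar h_{ij}=d_ih_{ij}\bar d_j\quad\text{or}\quad -h_{ij}=d_ih_{ij}\bar d_j\qquad(i\ne j).
\end{equation}
The second case requires $d_i=-d_j$ on every link, which is impossible on an odd loop. In the first case, choosing $e_i^2=d_i$ makes all $e_ih_{ij}\bar e_j$ real.

The classification also applies to the steady state of any number of black bodies joined to a monochromatic scatterer by one channel each. There $U$ is the scattering matrix, nonresonance is automatic, and the generating function is a power of eq.~(\ref{eq:G}). It applies equally to free fermions, for which eq.~(\ref{eq:gen}) is replaced by $\Pi_U(-x,y)$ \cite{klich}.

Two limitations remain. For resonant spectra, the apertures found here still obey the theorem, but others may do so too, as eq.~(\ref{eq:count}) shows. We have not classified them. Nonlinear media and couplings that create photon pairs are also outside our analysis.

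\section{Appendix}
We prove eq.~(\ref{eq:rigid}). A related statement underlies the two-photon reconstruction of interferometers with nonvanishing reference rows and columns \cite{LOB}. To allow for arbitrary zeros we use the following theorem of Loewy \cite{loewy}; see ref.~\cite{CGGR} for a recent account and for its extension by a decomposition along cuts, similar in spirit to our induction.

\emph{Let $L$ be an irreducible square matrix of size at least $4$. Suppose that there is no partition of its indices into sets $P,Q$, each with at least two elements, for which $L[P,Q]$ and $L[Q,P]$ both have rank one. If $L'$ has the same principal minors as $L$, then $L'=DLD^{-1}$ or $L'=DL^TD^{-1}$ for an invertible diagonal matrix $D$.}

Let $W$ be an $r\times r$ unitary matrix without a cut, and let $V\sim W$ be unitary. For $r\le2$, the moduli of the entries determine a unitary matrix up to phases, so assume $r\ge3$. Put
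\begin{equation}
L=\begin{pmatrix}0&W^\dagger\\W&0\end{pmatrix},\qquad
L'=\begin{pmatrix}0&V^\dagger\\V&0\end{pmatrix}.
\end{equation}
An index set $P$ consists of a set $K$ of inputs and a set $J$ of outputs. The corresponding principal minor of $L$ is $(-1)^{|K|}|\det W[J,K]|^2$ if $|J|=|K|$, and zero otherwise. Hence $L$ and $L'$ have the same principal minors.

If $W$ were not connected, a component with outputs $J$ and inputs $K$ would satisfy $|J|=|K|$ by unitarity, and $W[J,K^c]=0$, where $c$ denotes the complement. The two nonempty sets $J$ and $K^c$ would have $r\ge3$ elements in total. Deleting one element from a set that has at least two would leave a cut. So $W$ is connected and $L$ is irreducible.

Next, for $P$ as above and its complement $Q$,
\begin{equation}
\rank L[P,Q]=\rank W[J,K^c]+\rank W[J^c,K].
\end{equation}
Consider the vectors supported on $K$ whose image under $W$ is supported on $J$. Computing the dimension of this space once from $W$ and once from $W^\dagger$ gives
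\begin{equation}
|K|-\rank W[J^c,K]=|J|-\rank W[J,K^c].
\end{equation}
Suppose that $\rank L[P,Q]=1$. After exchanging $P$ and $Q$ if necessary, we have $W[J,K^c]=0$ and $|K|=|J|+1$. Then $|P|=2|J|+1$ and $|Q|=2|K^c|+1$. If both were at least two, $(J,K^c)$ would be a cut of $W$. The hypotheses of Loewy's theorem are therefore met.

Since $L^T=\bar L$, we conclude that $L'=DLD^{-1}$ or $L'=D\bar LD^{-1}$. Corresponding entries of $L$ and $L'$ have equal moduli, and $L$ is irreducible, so all $|D_{ii}|$ are equal and can be normalized to one. The lower left block gives $V\simeq W$ or $V\simeq\bar W$.

\begin{thebibliography}{99}
\bibitem{HBT} R. Hanbury Brown and R. Q. Twiss, Nature \textbf{177}, 27 (1956).
\bibitem{beenakker} C. W. J. Beenakker, Phys. Rev. Lett. \textbf{81}, 1829 (1998).
\bibitem{CVdB} B. Cleuren and C. Van den Broeck, \emph{Fluctuation theorem for black-body radiation}, arXiv:0705.4248.
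\bibitem{JW} C. Jarzynski and D. K. W\'ojcik, Phys. Rev. Lett. \textbf{92}, 230602 (2004).
\bibitem{AGMT} D. Andrieux, P. Gaspard, T. Monnai and S. Tasaki, New J. Phys. \textbf{11}, 043014 (2009).
\bibitem{EHM} M. Esposito, U. Harbola and S. Mukamel, Rev. Mod. Phys. \textbf{81}, 1665 (2009).
\bibitem{SD} K. Saito and A. Dhar, Phys. Rev. Lett. \textbf{99}, 180601 (2007).
\bibitem{GP} D. S. Golubev and J. P. Pekola, arXiv:1502.07221.
\bibitem{TW} G. Tang and J.-S. Wang, arXiv:1806.04366.
\bibitem{SU} K. Saito and Y. Utsumi, arXiv:0709.4128.
\bibitem{WF} C. Wang and D. E. Feldman, arXiv:1401.3716.
\bibitem{FB} H. F\"orster and M. B\"uttiker, arXiv:0805.0362.
\bibitem{BD} D. Bernard and B. Doyon, arXiv:1306.3900.
\bibitem{BCR} S. Bonella, G. Ciccotti and L. Rondoni, EPL \textbf{108}, 60004 (2014).
\bibitem{CJPS} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan, arXiv:2602.11768.
\bibitem{klich} I. Klich, arXiv:cond-mat/0209642.
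\bibitem{PW} C. C. Paige and M. Wei, Linear Algebra Appl. \textbf{208/209}, 303 (1994).
\bibitem{loewy} R. Loewy, Linear Algebra Appl. \textbf{78}, 23 (1986).
\bibitem{zimboras} Z. Zimbor\'as \emph{et al.}, Sci. Rep. \textbf{3}, 2361 (2013).
\bibitem{TB} J. Turner and J. Biamonte, arXiv:1703.02542.
\bibitem{LOB} A. Laing and J. L. O'Brien, arXiv:1208.2868.
\bibitem{CGGR} A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, arXiv:2410.01961.
\end{thebibliography}
\end{document}
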